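\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omc}{{\Omega^c}}
\newcommand{\clOm}{\overline{\Omega}}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\Vsp}{V^{s,p}}
\newcommand{\Csp}{C_{s,p}}
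\newcommand{\csp}{\operatorname{cap}_{s,p}}
\newcommand{\imp}{\ensuremath{\Rightarrow}}
\newcommand{\eqv}{\ensuremath{\Leftrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\title{A short proof that Sobolev and Perron regularity coincide\\
for nonlocal nonlinear Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract}.
Bj\"orn, Bj\"orn and Kim showed that Sobolev regularity, Perron regularity
and the existence of a barrier are equivalent for operators of fractional
$p$-Laplace type. We give a short proof of their theorem and of the
resolutivity and invariance results behind it. The main idea is to impose
the Dirichlet data as an obstacle only in a thin strip along the boundary.
The resulting supersolutions belong to the upper Perron class and at the
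same time form a minimizing sequence for the energy. Neither the Kellogg
property nor Poisson modifications are needed, and the Wiener criterion is
no longer used to connect the other characterizations.

\medskip
\noindent\emph{Key words and phrases}:
Barrier, boundary regularity, fractional $p$-Laplacian, obstacle problem,
Perron solution, resolutivity, Sobolev solution.

\medskip
\noindent\emph{Mathematics Subject Classification} (2020):
Primary: 35R11. Secondary: 31C45, 35J66.}

\section{Introduction}

The purpose of this note is to simplify the theory of boundary regularity
for the equation $\LL u=0$ in a nonempty bounded open set $\Om\subset\Rn$,
$n\ge1$. Here
\[
\LL u(x)=2\,\mathrm{p.v.}\int_\Rn\Phi(u(x)-u(y))k(x,y)\,dy,
\qquad \Phi(t)=|t|^{p-2}t,
\]
where $0<s<1<p<\infty$ and $k$ is a symmetric measurable kernel with
\begin{equation}\label{eq-k}
\Lambda^{-1}\le k(x,y)|x-y|^{n+sp}\le\Lambda
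\quad\text{for some }\Lambda\ge1.
\end{equation}

Exterior data $g$ in the fractional Sobolev space $\Vsp(\Om)$ have a
\emph{Sobolev solution} $Hg$, obtained by minimizing the energy.
Arbitrary data have Perron solutions. All our definitions are those of
Bj\"orn--Bj\"orn--Kim~\cite{BBK}, and the ones not given here are recalled
in Sections~\ref{sec-spaces}--\ref{sec-super}.

\begin{deff}
For $g:\Omc\to\eR:=[-\infty,\infty]$, let $\UU_g$ be the set of all
$u:\Rn\to(-\infty,\infty]$ which are $\LL$-superharmonic and bounded from
below in $\Om$, and satisfy
\[
u\ge g\text{ in }\Omc
\qquad\text{and}\qquad
\liminf_{\Om\ni y\to x}u(y)\ge g(x)\text{ for all }x\in\bdy\Om.
\]
The \emph{upper} and \emph{lower Perron solutions} are
$\uP g=\inf_{u\in\UU_g}u$ and $\lP g=-\uP(-g)$.
If they agree, then $g$ is \emph{resolutive} and we write $Pg$ for both.
\end{deff}

We call $g:\Rn\to\eR$ \emph{quasicontinuous at $\bdy\Om$} if there are open
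sets $U$ of arbitrarily small Sobolev capacity $\Csp(U)$ such that
$g|_{\clOm\setm U}$ is continuous at each point of $\bdy\Om\setm U$.
A continuous function which has been altered on a set of zero capacity has
this property. The following two results contain Theorems~1.3, 1.4 and~9.4
in~\cite{BBK}.

\begin{thm}\label{thm-P=H}
If $g\in\Vsp(\Om)$ is quasicontinuous at $\bdy\Om$, then $g$ is resolutive
and $Pg=Hg$.
\end{thm}

\begin{thm}\label{thm-res}
Suppose that $g:\Omc\to\R$ is bounded, measurable and continuous at each
point of $\bdy\Om$, and that $h:\Omc\to\eR$ vanishes outside a set of zero
Sobolev capacity. Then $g$ and $g+h$ are resolutive, their Perron solutions
are $\LL$-harmonic in $\Om$, and $P(g+h)=Pg+h\chi_\Omc$.
\end{thm}

Our main goal is the next result, which is Theorem~1.7 in~\cite{BBK}.

\begin{thm}\label{thm-main}
For $x_0\in\bdy\Om$ and $d(x):=\min\{1,|x-x_0|\}$, the following conditions
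are equivalent\/\textup{:}
\begin{enumerate}
\item\label{m-S} \textup{(Sobolev regularity)}
$\lim_{\Om\ni x\to x_0}Hg(x)=g(x_0)$ for all $g\in\Vsp(\Om)\cap C(\Rn)$.
\item\label{m-P} \textup{(Perron regularity)}
$\lim_{\Om\ni x\to x_0}Pg(x)=g(x_0)$ for all bounded $g\in C(\Omc)$.
\item\label{m-d} $\lim_{\Om\ni x\to x_0}Hd(x)=0$.
\item\label{m-uP} $\lim_{\Om\ni x\to x_0}\uP g(x)=g(x_0)$ for all bounded
$g:\Omc\to\R$ which are continuous at $x_0$.
\item\label{m-W} The Wiener integral diverges, i.e.
\[
\int_0^1\biggl(\frac{\csp(\overline{B(x_0,\rho)}\setm\Om,B(x_0,2\rho))}
{\rho^{n-sp}}\biggr)^{1/(p-1)}\frac{d\rho}{\rho}=\infty.
\]
\item\label{m-B} There is a \emph{barrier} at $x_0$, i.e.\ a function
$u:\Rn\to[0,\infty]$, $\LL$-superharmonic in $\Om$, such that
$\lim_{\Om\ni x\to x_0}u(x)=0$ and $\inf_{B(x_0,r)^c}u>0$ for all $r>0$.
\end{enumerate}
\end{thm}

The equivalence \ref{m-S}\eqv\ref{m-W} is the earlier Wiener criterion of
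Kim--Lee--Lee~\cite{KLL23,KLL25}. It is quoted in~\cite{BBK}, and we also
quote it without proof. Here, however, its only role is to put \ref{m-W} on
the list. In~\cite{BBK}, three further steps depend on it, and we replace
each of them by a direct argument.

First, the identity $Pg=Hg$ is derived in~\cite{BBK} from a convergence
theorem for obstacle problems, Poisson modifications and the Kellogg
property. The latter is obtained by comparing the Wiener criterion with the
one for a weighted $p$-Laplace equation in $\R^{n+1}$. We instead minimize
the energy among the functions lying above $g$ in a strip along $\bdy\Om$.
The minimizer belongs to $\UU_g$ by construction. Every competitor $g+\phi$
with $\phi\in C_c^\infty(\Om)$ is admissible once the strip is thin enough,
so the minimizers tend to $Hg$. Nothing has to be known about the boundary
behaviour of solutions, even in smooth domains.

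Second, the barrier in~\cite{BBK} solves an obstacle problem. One then needs
its continuity, and the regularity of $x_0$ for the noncoincidence set.
We show that $Hd$ itself is a barrier.

Third, unbounded data in \ref{m-S} are handled in~\cite{BBK} by going into
the proof of the necessity part of the Wiener criterion. We simply change
the barrier far away from $\Om$.

The only results about $\LL$ that enter these arguments are the four basic
facts in Theorem~\ref{thm-known}, all of which are also used in~\cite{BBK}.
The Kellogg property is neither used nor reproved. The subsequent papers
\cite{BBK2,BBK3} refer to~\cite{BBK} for Theorem~\ref{thm-main}, and we know
of no other proof of it.

Several of our ingredients have a history. Obstacle problems were used to
prove resolutivity for local equations by Kilpel\"ainen~\cite{Kilp}, see also
Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~9]{HKM}, in combination with
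exhaustions by regular sets. Local versions of Theorem~\ref{thm-P=H} are due
to Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} and
Bj\"orn--Bj\"orn--Mwasa~\cite{BBM}, and our treatment of exceptional sets is
taken from these papers. For the fractional $p$-Laplacian and bounded data,
Lindgren--Lindqvist~\cite{LL} obtained resolutivity and the barrier
characterization of Perron regularity. The idea of producing a supersolution
by a modification far away appears there too. Avelin--Parviainen~\cite{AP}
recently proved resolutivity for the $p$-parabolic equation by an energy
estimate for upper and lower functions, which they construct differently.
Using the solution with distance-like data as a barrier is classical when
those data are subharmonic, which $d$ need not be here.

Sections~\ref{sec-spaces}--\ref{sec-super} contain the definitions, two
standard lemmas and the quoted facts. Theorems~\ref{thm-P=H}
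and~\ref{thm-res} are proved in Section~\ref{sec-Perron}, and
Theorem~\ref{thm-main} in Section~\ref{sec-reg}.

\section{The equation and Sobolev spaces}\label{sec-spaces}

\emph{The assumptions on $\Om$, $s$, $p$ and $k$ made at the beginning of the
introduction remain in force throughout.}

\medskip

Write $Du(x,y)=u(x)-u(y)$ and $u_+=\max\{u,0\}$. The space $V=\Vsp(\Om)$
consists of the measurable functions on $\Rn$ with
\[
\|u\|_V^p:=\int_\Om|u|^p\,dx
+\int_\Om\int_\Rn\frac{|Du(x,y)|^p}{|x-y|^{n+sp}}\,dy\,dx<\infty,
\]
and $V_0=\Vsp_0(\Om)$ is the closure of $C_c^\infty(\Om)$ in $V$.
Functions in $V_0$ vanish a.e.\ outside $\Om$. The tail space
$L^{p-1}_{sp}(\Rn)$ is defined by the condition
$\int_\Rn|u(y)|^{p-1}(1+|y|)^{-n-sp}\,dy<\infty$. We have
\[
\Wsp(\Rn)\subset V\subset\Wsp(\Om)\cap L^{p-1}_{sp}(\Rn),
\]
and $V$ contains all bounded measurable functions which are Lipschitz in a
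neighbourhood of $\clOm$. Membership in these spaces disregards null sets,
but data and solutions are always defined at every point.

Let $d\mu=k(x,y)\,dy\,dx$ and
\[
\E(u,v)=\int_{\Rn\times\Rn}\Phi(Du)\,Dv\,d\mu,
\qquad
N(u)=\|Du\|_{L^p((\Omc\times\Omc)^c,\mu)}.
\]
Then $N$ is a continuous seminorm on $V$, and
$|\E(u,w)|\le N(u)^{p-1}N(w)$ for $u\in V$ and $w\in V_0$.
For functions vanishing a.e.\ outside $\Om$, the quantities $N(u)$,
$\|u\|_V$ and $\|u\|_{\Wsp(\Rn)}$ are comparable. (To bound
$\|u\|_{L^p(\Om)}$ by $N(u)$, restrict $y$ to a fixed ball in $\Omc$.)
Thus $D$ maps $V_0$ isomorphically onto a closed subspace of an $L^p$ space,
and $V_0$ is reflexive.

\begin{deff}
A function $u\in\Wsp_{\rm loc}(\Om)\cap L^{p-1}_{sp}(\Rn)$ is a
\emph{supersolution} in $\Om$ if $\E(u,\phi)\ge0$ whenever
$0\le\phi\in C_c^\infty(\Om)$, and a \emph{solution} if $\E(u,\phi)=0$
whenever $\phi\in C_c^\infty(\Om)$. Solutions which are continuous in $\Om$
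are called \emph{$\LL$-harmonic}.
\end{deff}

For compact $K$, the \emph{Sobolev capacity} $\Csp(K)$ is the infimum of
$\|u\|^p_{\Wsp(\Rn)}$ over all $u\in C_c^\infty(\Rn)$ with $u\ge1$ on $K$.
For an open set one takes the supremum over its compact subsets, and for a
general set the infimum over its open supersets. As $|K|\le\Csp(K)$, sets of
zero capacity are null sets. The \emph{condenser capacity} $\csp(K,G)$,
which occurs only in \ref{m-W}, is defined like $\Csp(K)$, but with
$u\in C_c^\infty(G)$ and with the Gagliardo seminorm on $\Rn$ in place of
the norm.

\section{The Dirichlet and obstacle problems}\label{sec-obst}

Both lemmas in this section are standard, cf.\
\cite[Sections~2 and~3]{BBK} and \cite[Section~2]{LL}.

\begin{lem}\label{lem-min}
Let $g\in V$ and let $\K\subset g+V_0$ be nonempty, closed and convex.
Then $N$ has an a.e.-unique minimizer $u$ in $\K$, and every minimizing
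sequence converges to $u$ in $V$. Among the elements of $\K$, it is
characterized by
\begin{equation}\label{eq-var}
\E(u,v-u)\ge0\quad\text{for all }v\in\K.
\end{equation}
\end{lem}

\begin{proof}
The set $D\K$ is closed and convex in the uniformly convex space
$L^p((\Omc\times\Omc)^c,\mu)$. It therefore has a unique element of least
norm, to which all minimizing sequences converge. The last claim holds since
the convex function $t\mapsto N(u+t(v-u))^p$ has derivative $p\,\E(u,v-u)$
at $t=0$.
\end{proof}

For $\K=g+V_0$, condition \eqref{eq-var} says that $\E(u,w)=0$ for all
$w\in V_0$, or equivalently (by density) that $u$ is a solution.
The \emph{Sobolev solution} $Hg=H_\Om g$ is the representative of this
minimizer which equals $g$ in $\Omc$ and is continuous in $\Om$, see
Theorem~\ref{thm-known}\ref{k-cont}.

\begin{lem}\label{lem-comp}
Let $u,v\in V$ satisfy $u-v\le z$ a.e.\ in $\Rn$ for some $z\in V_0$.
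Then $w:=(u-v)_+\in V_0$. If moreover $\E(u,w)\le\E(v,w)$, then $u\le v$ a.e.
\end{lem}

\begin{proof}
Take $z_i\in C_c^\infty(\Om)$ with $z_i\to z$ in $V$, and let
$w_i=(w-|z-z_i|)_+\in V$. As $w\le|z|$ a.e., $w_i$ vanishes a.e.\ outside
$\supp z_i$, so $w_i\in V_0$ by mollification. Furthermore,
$N(w_i)\le N(w)+N(z-z_i)$ is bounded and $w_i\to w$ in $L^p(\Rn)$.
Hence $w\in V_0$ by reflexivity.

Wherever $Dw\ne0$, the difference $Du-Dv$ is nonzero and has the sign of
$Dw$, and so $(\Phi(Du)-\Phi(Dv))Dw>0$. Thus $\E(u,w)\le\E(v,w)$ forces
$N(w)=0$, i.e.\ $w=0$ a.e.
\end{proof}

Comparing $Hg$ with constants, with $z=\pm(Hg-g)$, gives the maximum
principle
\begin{equation}\label{eq-max}
\inf_\Rn g\le Hg\le\sup_\Rn g.
\end{equation}

\section{$\LL$-superharmonic functions}\label{sec-super}

\begin{deff}
Let $u:\Rn\to\eR$ be measurable, with $u<\infty$ a.e.\ and
$(-u)_+\in L^{p-1}_{sp}(\Rn)$. Then $u$ is \emph{$\LL$-superharmonic} in
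$\Om$ if it is lower semicontinuous and $>-\infty$ in $\Om$ and has the
following property: if $G\Subset\Om$ is open and $v\in C(\overline G)$ is a
solution in $G$ with $v_+\in L^\infty(\Rn)$ and $v\le u$ in $G^c$, then
$v\le u$ in $G$.
\end{deff}

This class is preserved by adding constants, by multiplying with positive
constants and by changing the value at a point of $\Omc$.
In the following theorem, \ref{k-cont} is due to
Di Castro--Kuusi--Palatucci~\cite{DKP}, see also~\cite{KKP}. Parts
\ref{k-lsc}--\ref{k-comp} are due to
Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP}. None of them requires $\Om$ to
be connected.

\begin{thm}\label{thm-known}
\begin{enumerate}
\item\label{k-cont}
Every solution in $\Om$ agrees a.e.\ with an $\LL$-harmonic function.
\item\label{k-lsc} \textup{(\cite[Theorems~9 and~12]{KKP})}
Let $u$ be a supersolution in $\Om$. Its \emph{lsc-regularization}, given by
$\essliminf_{y\to x}u(y)$ for $x\in\Om$ and by $u(x)$ for $x\in\Omc$, equals
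$u$ a.e.\ and is $\LL$-superharmonic in $\Om$.
\item\label{k-Harnack}
\textup{(Harnack's convergence theorem, \cite[Theorem~15]{KKP})}
If the functions $u_j$ are $\LL$-harmonic in $\Om$ and $u_j\nearrow u$ in
$\Rn$, then $u$ is $\LL$-harmonic in $\Om$ or $u\equiv\infty$ in $\Om$.
\item\label{k-comp} \textup{(Comparison principle, \cite[Theorem~16]{KKP})}
Let $u$ and $-v$ be $\LL$-superharmonic in $\Om$, with $v\le u$ a.e.\ in
$\Omc$. Then $v\le u$ in $\Om$, provided that
\[
\infty\ne\limsup_{\Om\ni y\to x}v(y)\le\liminf_{\Om\ni y\to x}u(y)\ne-\infty
\quad\text{for all }x\in\bdy\Om.
\]
\end{enumerate}
\end{thm}

It is immediate from \ref{k-comp} that
\begin{equation}\label{eq-order}
\lP g\le\uP g.
\end{equation}
By definition, $\uP$ and $\lP$ are monotone in the data and commute with
adding constants. Also, $\uP g=g$ in $\Omc$ whenever $\UU_g\ne\varnothing$,
since the value of $u\in\UU_g$ at a point $x\in\Omc$ can be replaced by any
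$t\ge g(x)$ with $t>-\infty$.

\section{Perron solutions}\label{sec-Perron}

The next result is the key step. For bounded continuous $g$ one can take
$g_j=g$, and the reader may wish to have this case in mind.

\begin{prop}\label{prop-key}
Let $g\in V$ and let $g_1\ge g_2\ge\dots\ge g$ be functions in $V$, each
bounded from below, such that $g_j\to g$ in $V$ and
\begin{equation}\label{eq-gj}
\liminf_{\Om\ni y\to x}g_j(y)\ge g(x)
\quad\text{for all $x\in\bdy\Om$ and all $j$}.
\end{equation}
Then $\uP g\le Hg$ in $\Rn$.
\end{prop}

\begin{proof}
Let $\Om_j=\{x\in\Om:\dist(x,\Omc)>1/j\}$ and let $u_j$ minimize $N$ in the
closed convex set
\[
\K_j=\{v\in g_j+V_0: v\ge g_j\text{ a.e.\ in }\Om\setm\Om_j\}.
\]
We have $u_j+\phi\in\K_j$ if $0\le\phi\in V_0$ or
$\phi\in C_c^\infty(\Om_j)$. By \eqref{eq-var}, $u_j$ is thus a supersolution
in $\Om$ and a solution in $\Om_j$. Choose the lsc-regularized
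representative with $u_j=g_j$ in $\Omc$. By
Theorem~\ref{thm-known}\ref{k-cont} and~\ref{k-lsc}, it is $\LL$-harmonic in
$\Om_j$ and $\LL$-superharmonic in $\Om$.

\medskip
\emph{Step }1. \emph{$u_j\in\UU_g$.}
At each point $y$ of the open strip $\Om\setm\overline{\Om}_j$ we have
$u_j(y)\ge\essliminf_{z\to y}g_j(z)$. Hence $u_j$ is bounded from below in
the strip, and \eqref{eq-gj} holds with $u_j$ in place of $g_j$. On the
compact set $\overline{\Om}_j$, it is bounded from below by lower
semicontinuity. Finally, $u_j=g_j\ge g$ in $\Omc$.

\medskip
\emph{Step }2. \emph{$u_j\to Hg$ in $V$.}
Let $\eps_j=N(g_j-g)$ and $v_j=u_j-(g_j-g)\in g+V_0$.
If $\phi\in C_c^\infty(\Om)$, then $g_j+\phi\in\K_j$ for all large $j$, and
for such $j$,
\[
N(v_j)\le N(u_j)+\eps_j\le N(g_j+\phi)+\eps_j\le N(g+\phi)+2\eps_j.
\]
Since $\eps_j\to0$ and $C_c^\infty(\Om)$ is dense in $V_0$, the sequence
$\{v_j\}$ is minimizing in $g+V_0$. By Lemma~\ref{lem-min}, $v_j\to Hg$ and
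hence $u_j\to Hg$ in $V$.

\medskip
\emph{Step }3. \emph{$u_j\searrow Hg$ everywhere in $\Om$.}
Since
\[
u_{j+1}-u_j\le(u_{j+1}-g_{j+1})-(u_j-g_j)\in V_0,
\]
Lemma~\ref{lem-comp} gives $w:=(u_{j+1}-u_j)_+\in V_0$. Now $u_j+w\in\K_j$
and $u_{j+1}-w=\min\{u_j,u_{j+1}\}\in\K_{j+1}$, so
$\E(u_{j+1},w)\le0\le\E(u_j,w)$ by \eqref{eq-var}. The same lemma yields
$u_{j+1}\le u_j$ a.e., and thus everywhere by the choice of representatives.
By Step~2, $u:=\lim_{j\to\infty}u_j$ equals $Hg$ a.e.\ in $\Om$.
Harnack's convergence theorem, applied to $\{-u_j\}_{j\ge i}$, shows that
$u$ is continuous in each $\Om_i$. Hence $u=Hg$ in $\Om$.

\medskip
Steps 1 and~3 give $\uP g\le Hg$ in $\Om$, while $\uP g=g=Hg$ in $\Omc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-P=H}]
It suffices to find $g_j$ as in Proposition~\ref{prop-key}. Indeed, applying
the result to both $g$ and $-g$ gives $\uP g\le Hg\le\lP g$, and
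\eqref{eq-order} then concludes the proof. By dominated convergence,
$\max\{g,-j\}\to g$ in $V$. So if $g|_{\clOm}$ is continuous, we can take
$g_j=\max\{g,-j\}$. (Only this case is needed for Theorem~\ref{thm-main}.)

In general, take open sets $U_i$ as in the definition of quasicontinuity,
with $\Csp(U_i)<2^{-ip}$. Exhaust $U_i$ by compact sets, choose admissible
functions of norm less than $2^{-i}$ for them, and pass to a weak limit in
$\Wsp(\Rn)$ along a subsequence. The limit is $\ge1$ a.e.\ in $U_i$.
Its absolute value, altered on a null set, is a function
$\psi_i\ge\chi_{U_i}$ with $\|\psi_i\|_{\Wsp(\Rn)}\le2^{-i}$. Let
\[
\psi=\sum_{i=1}^\infty\psi_i\in\Wsp(\Rn)
\quad\text{and}\quad
g_j=\max\{g,-j\}+\frac{\psi}{j}.
\]
Only \eqref{eq-gj} needs to be checked. Fix $j$, $x\in\bdy\Om$ and a real
$t<g(x)$, and let $A=\{y\in\Om:g(y)\le t\}$. For each $i$, all points of $A$
sufficiently near $x$ lie in $U_i$. This follows from the openness of $U_i$
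if $x\in U_i$, and from the continuity of $g|_{\clOm\setm U_i}$ at $x$
otherwise. Hence $\psi>j(t+j)$, and so $g_j>t$, at all points of $A$
sufficiently near $x$. As $g_j\ge g>t$ in $\Om\setm A$, \eqref{eq-gj}
follows.
\end{proof}

Theorem~\ref{thm-res} is now obtained by uniform approximation, as
in~\cite{BBK}.

\begin{proof}[Proof of Theorem~\ref{thm-res}]
Set $h=0$ in $\Om$. Given $j$, choose $\gamma\in C_c^\infty(\Rn)$ with
$|\gamma-g|<3^{-j}$ on $\bdy\Om$. By the continuity assumption, this
inequality persists in $G\setm\Om$ for some open $G\supset\clOm$. Let
$g_j=\gamma-2\cdot3^{-j}$ in $G$ and $g_j=g-2\cdot3^{-j}$ in $G^c$.
Then $g_j\in V$, $g_j|_{\clOm}$ is continuous, and
\[
g-3^{1-j}\le g_j\le g-3^{-j}\quad\text{in }\Omc.
\]
In particular, $g_j\le g_{j+1}$ in $\Omc$. Since $h=0$ a.e.,
Theorem~\ref{thm-P=H} gives $P(g_j+h)=H(g_j+h)=Hg_j+h$. Therefore
\[
Hg_j+h\le\lP(g+h)\le\uP(g+h)\le Hg_j+h+3^{1-j}\quad\text{in }\Rn,
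\]
and the same holds with $h$ replaced by $0$. Letting $j\to\infty$ shows that
$g$ and $g+h$ are resolutive and that $P(g+h)=Pg+h$. Moreover,
$Hg_j=Pg_j\nearrow Pg<\infty$. Hence $Pg$ is $\LL$-harmonic in $\Om$ by
Harnack's convergence theorem, and so is $Pg+h$.
\end{proof}

\section{Sobolev and Perron regularity}\label{sec-reg}

\emph{In this section, $x_0$ and $d$ are as in Theorem~\ref{thm-main},
$b=Hd$, and $B=B(x_0,R)$ is a fixed ball with $R>1$ and $\clOm\subset B$.}

\medskip

Note that $0\le b\le1$, by \eqref{eq-max}, and that $b=1$ in $B^c$.
The following two lemmas hold whether or not $x_0$ is regular. The first
compares solutions in two different open sets, a device also found in the
proof of \cite[Theorem~4.5]{BBK}.

\begin{lem}\label{lem-pos}
If $0<r<1$, then $\inf_{B(x_0,2r)^c}b>0$.
\end{lem}

\begin{proof}
Let $G=B\setm\overline{B(x_0,r)}$, $f=\min\{r,\dist(\,\cdot\,,B)\}$ and
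$v=H_Gf$. Then $0\le v\le r$ by \eqref{eq-max}. The increasing limit of $jv$,
as $j\to\infty$, is infinite outside $\overline B$ and is therefore not
$\LL$-harmonic in $G$. By Harnack's convergence theorem it is infinite
throughout $G$, i.e.\ $v>0$ in $G$.

Each of $v$ and $b$ is the sum of a bounded Lipschitz function and a function
in $\Wsp(\Rn)$, so both belong to $\Vsp(\Om)\cap\Vsp(G)$. We have $v\le d$,
since $v=0$ in $\overline{B(x_0,r)}$, and $f\le b$, since $f=0$ in $B$. Thus
\[
v-b\le d-b\in\Vsp_0(\Om)\quad\text{and}\quad v-b\le v-f\in\Vsp_0(G).
\]
By Lemma~\ref{lem-comp}, $w:=(v-b)_+\in\Vsp_0(\Om)\cap\Vsp_0(G)$. Hence
$\E(v,w)=0=\E(b,w)$, and the same lemma gives $v\le b$ a.e. By continuity,
$v\le b$ everywhere in $\Om\cap G$. The claim follows, because $v$ has a
positive lower bound on the compact set $\clOm\setm B(x_0,2r)\subset G$,
while $b=d$ in $\Omc$.
\end{proof}

The second lemma is needed only for unbounded data.

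\begin{lem}\label{lem-tail}
Let $0\le\tau\in L^{p-1}_{sp}(\Rn)$, and let $b_m=b$ in $B$ and $b_m=\tau/m$
in $B^c$. Then $b_m$ is $\LL$-superharmonic in $\Om$ for all large $m$.
\end{lem}

\begin{proof}
Let $c=\min_{0\le a\le1}(\Phi(a-\frac12)-\Phi(a-1))>0$ and $C=1+2^{p-1}c$.
Then
\[
\Phi(a-t)-\Phi(a-1)\ge c-Ct^{p-1}\quad\text{for $0\le a\le1$ and $t\ge0$},
\]
since the left-hand side is at least $c$ if $t\le\frac12$, and at least
$-t^{p-1}$ if $t>\frac12$. Let $0\le\phi\in C_c^\infty(\Om)$. Subtracting
$\E(b,\phi)=0$ and using that $b=1$ in $B^c$, we get
\begin{align*}
\E(b_m,\phi)
&=2\int_\Om\phi(x)\int_{B^c}
\Bigl(\Phi\Bigl(b(x)-\frac{\tau(y)}{m}\Bigr)-\Phi(b(x)-1)\Bigr)
k(x,y)\,dy\,dx\\
&\ge2\int_\Om\phi(x)\int_{B^c}
\bigl(c-Cm^{1-p}\tau(y)^{p-1}\bigr)k(x,y)\,dy\,dx.
\end{align*}
By \eqref{eq-k}, $k(x,y)$ is comparable to $(1+|y|)^{-n-sp}$ on
$\Om\times B^c$. The last inner integral is thus at least $c'-C'm^{1-p}$,
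with $c',C'>0$ independent of $x$ and $m$. So $b_m$ is a supersolution in
$\Om$ for large $m$. Being continuous in $\Om$, it is $\LL$-superharmonic by
Theorem~\ref{thm-known}\ref{k-lsc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\ref{m-d}\imp\ref{m-B}
By Theorem~\ref{thm-known}\ref{k-lsc} and Lemma~\ref{lem-pos}, $b$ is a
barrier.

\smallskip
\ref{m-B}\imp\ref{m-uP}
This is the classical barrier argument. Let $u$ be a barrier and normalize
$g$ so that $g(x_0)=0$. Given $\eps>0$, choose $r>0$ with $g\le\eps$ in
$B(x_0,2r)\setm\Om$. If $m$ is so large that $mu\ge\sup g$ in $B(x_0,r)^c$,
then $\eps+mu\in\UU_g$. As $\eps$ is arbitrary,
$\limsup_{\Om\ni x\to x_0}\uP g(x)\le0$. The same holds for $-g$, and
$\uP g\ge-\uP(-g)$ by \eqref{eq-order}, so \ref{m-uP} follows.

\smallskip
\ref{m-uP}\imp\ref{m-P}
Bounded functions in $C(\Omc)$ are resolutive by Theorem~\ref{thm-res}.

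\smallskip
\ref{m-P}\imp\ref{m-d}
We have $Pd=Hd$ by Theorem~\ref{thm-P=H}.

\smallskip
\ref{m-S}\imp\ref{m-d}
Take $g=d$.

\smallskip
\ref{m-d}\imp\ref{m-S}
Let $g\in V\cap C(\Rn)$, again with $g(x_0)=0$, and define $b_m$ as in
Lemma~\ref{lem-tail} with $\tau=g_+$. Given $\eps>0$, choose $r>0$ with
$g\le\eps$ in $B(x_0,2r)$. Since $g$ is bounded in $B$,
Lemmas~\ref{lem-pos} and~\ref{lem-tail} provide $m$ such that $b_m$ is
$\LL$-superharmonic in $\Om$ and $mb\ge\sup_Bg$ in $B(x_0,r)^c$.
As $mb_m=g_+$ in $B^c$, we conclude that $\eps+mb_m\in\UU_g$.
Theorem~\ref{thm-P=H} now gives
\[
Hg=\uP g\le\eps+mb\quad\text{in }\Om.
\]
Hence $\limsup_{\Om\ni x\to x_0}Hg(x)\le0$ by \ref{m-d}. Replacing $g$ by
$-g$ yields \ref{m-S}.

\smallskip
This proves that all the conditions other than \ref{m-W} are equivalent.
Finally, \ref{m-S}\eqv\ref{m-W} is Theorem~1.1 in
Kim--Lee--Lee~\cite{KLL23}, as corrected for $sp>n$ in
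\cite[Remark~1.5]{KLL25}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} {\sc Avelin, B.} and {\sc Parviainen, M.},
Wiener's criterion and resolutivity for the $p$-parabolic equation,
{\tt arXiv:2610.26466}.

\bibitem{BBK} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Kim, M.},
Perron solutions and boundary regularity for nonlocal nonlinear Dirichlet
problems, {\tt arXiv:2406.05994}.

\bibitem{BBK2} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Kim, M.},
Semiregular and strongly irregular boundary points for nonlocal Dirichlet
problems, {\tt arXiv:2506.23188}.

\bibitem{BBK3} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Kim, M.},
Capacities, Wiener criteria and fine continuity for nonlocal nonlinear
equations, {\tt arXiv:2608.24418}.

\bibitem{BBM} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Mwasa, A.},
Resolutivity and invariance for the Perron method for degenerate equations
of divergence type, {\tt arXiv:2008.00883}.

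\bibitem{BBS} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Shanmugalingam, N.},
The Perron method for $p$-harmonic functions in metric spaces,
\emph{J. Differential Equations} {\bf 195} (2003), 398--429.

\bibitem{DKP} {\sc Di Castro, A., Kuusi, T.} and {\sc Palatucci, G.},
Local behavior of fractional $p$-minimizers,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016),
1279--1299.

\bibitem{HKM} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Martio, O.},
\emph{Nonlinear Potential Theory of Degenerate Elliptic Equations},
2nd ed., Dover, Mineola, NY, 2006.

\bibitem{Kilp} {\sc Kilpel\"ainen, T.},
Potential theory for supersolutions of degenerate elliptic equations,
\emph{Indiana Univ. Math. J.} {\bf 38} (1989), 253--275.

\bibitem{KLL23} {\sc Kim, M., Lee, K.-A.} and {\sc Lee, S.-C.},
The Wiener criterion for nonlocal Dirichlet problems,
\emph{Comm. Math. Phys.} {\bf 400} (2023), 1961--2003.

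\bibitem{KLL25} {\sc Kim, M., Lee, K.-A.} and {\sc Lee, S.-C.},
Wolff potential estimates and Wiener criterion for nonlocal equations with
Orlicz growth, \emph{J. Funct. Anal.} {\bf 288} (2025), 110690.

\bibitem{KKP} {\sc Korvenp\"a\"a, J., Kuusi, T.} and {\sc Palatucci, G.},
Fractional superharmonic functions and the Perron method for nonlinear
integro-differential equations,
\emph{Math. Ann.} {\bf 369} (2017), 1443--1489.

\bibitem{LL} {\sc Lindgren, E.} and {\sc Lindqvist, P.},
Perron's method and Wiener's theorem for a nonlocal equation,
\emph{Potential Anal.} {\bf 46} (2017), 705--737.

\end{thebibliography}
\end{document}
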